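\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The nine caps problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How small can $N$ equal spherical caps be if they cover the unit sphere in three dimensions? This question goes back to L. Fejes T\'oth (1943). The answer is known for $N\le 8$ and $N=10,12,14$.

We settle the smallest open case, $N=9$. The least radius is the root $R=45.8788\ldots^\circ$ of the equation $\cot R=\cos(60^\circ-R)$, and the best covering is unique. Its centers form a tricapped triangular prism. We first determine the Delaunay graph of a best covering, and then reduce the problem for this graph to the concavity of a function of one variable.
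\end{abstract}

\section{Introduction}

\subsection{The covering problem}

For a finite set $X\subset\Sp$ put
$$
r(X):=\max_{z\in\Sp}\,\min_{x\in X}\dist(z,x),
$$
where $\dist$ is the angular distance. Thus $r(X)$ is the least radius for which the closed caps with centers in $X$ cover $\Sp$. The {\it covering problem} is to find
$$
r_N:=\min\{r(X): X\subset\Sp,\ |X|=N\}
$$
together with the sets that attain this minimum. Informally, {\it where should $N$ fuel depots be placed on a planet so that the longest trip to the nearest depot is as short as possible?} This is the covering counterpart of the Tammes problem on packings of equal caps.

In 1943 L. Fejes T\'oth proved the bound
\begin{equation}\label{ft}
\cos r_N\le\frac1{\sqrt3}\cot\frac{N\pi}{6N-12},
\end{equation}
which is attained for $N=3,4,6,12$ (see \cite{FT}). Sch\"utte \cite{Sch} solved the cases $N=5,7$ in 1955, and G. Fejes T\'oth \cite{GFT} the cases $N=10,14$ in 1969. The case $N=8$ was settled only in 2017, by Wimmer \cite{Wim}. For other values of $N$, conjecturally best coverings were found by Jucovi\v c \cite{Juc}, by Tarnai and G\'asp\'ar \cite{TG}, and by Hardin, Sloane and Smith \cite{HSS}.

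\subsection{The covering problem for $N=9$}

The smallest case missing from this list is $N=9$. Here (\ref{ft}) gives $r_9>43.6^\circ$. The best known covering, which goes back to Jucovi\v c (1960), has radius $45.8788\ldots^\circ$; see also \cite{TG,HSS}, and Rathbun \cite{Rat} for its exact coordinates. Let us describe it.

Throughout the paper $R$ is the unique root in $(0^\circ,60^\circ)$ of the equation
\begin{equation}\label{R}
\cot R=\cos(60^\circ-R),
\end{equation}
and $c:=\cos R$, $s:=\sin R$. Then $4s^4-4s^3+3s^2+4s-4=0$, and
$$
R\approx45.878888^\circ,\qquad c\approx0.6961774,\qquad s\approx0.7178698 .
$$
Let $n=(0,0,1)$, and let $q_1,q_2,q_3$ be the vertices of a regular triangle inscribed in the equator. Denote by $P_9$ the set of the nine points
\begin{equation}\label{P9}
a_i=sq_i+cn,\qquad a_i'=sq_i-cn,\qquad e_i=-q_i\qquad(i=1,2,3).
\end{equation}

\noindent{\bf Remark.} Let us check that $r(P_9)=R$. The sphere is tiled by the fourteen triangles
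\begin{equation}\label{faces}
a_1a_2a_3,\quad a_1'a_2'a_3',\quad e_ka_ia_j,\quad e_ka_i'a_j',\quad e_ka_ia_i',\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
Each of them lies in a cap of radius $R$. For the first four kinds the center is $n$, $-n$, $ce_k+sn$, $ce_k-sn$, respectively. For the last kind, by (\ref{R}), it is the point of the arc $e_kq_i$ at distance $R$ from $e_k$. Now let $z=\sum\lambda_ix_i$, $\lambda_i\ge0$, be a point of such a triangle $x_1x_2x_3$. Taking the inner product with the center of the cap, we get $\sum\lambda_i\le1/c$. Since $\sum\lambda_i\ip{z}{x_i}=1$, some $\ip z{x_i}$ is at least $c$. Hence $r(P_9)\le R$. Finally, $\dist(n,P_9)=R$.

\section{Main theorem}

\begin{thm}
We have $r_9=R$. Every set $X\subset\Sp$ with $|X|=9$ and $r(X)=R$ is isometric to $P_9$.
\end{thm}

The theorem also answers two questions in Euclidean space.

\begin{cor}
{\rm(i)} The unit ball in $\mathbb{R}^3$ can be covered by nine closed balls of radius $t$ if and only if $t\ge s$.

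{\rm(ii)} Let a convex polyhedron with at most nine vertices, or with at most nine faces, contain a ball of radius $t_1$ and lie in the concentric ball of radius $t_2$. Then $t_2/t_1\ge1/c=1.4364\ldots$, and this bound is sharp.
\end{cor}

\begin{proof}
(i) A ball of radius $t<1$ meets $\Sp$ in a cap of radius at most $\arcsin t$, so $t\ge s$ is necessary. The ball of radius $s$ about $cx$, where $x\in P_9$, contains the cap of radius $R$ about $x$. It also contains the origin, since $c<s$. So these nine balls cover the unit ball.

(ii) The caps of radius $\arccos(t_1/t_2)$ about the directions of the vertices cover $\Sp$. The convex hull of $P_9$ gives equality. The statement for faces follows by polarity.
\end{proof}

\subsection{Basic definitions}

From now on $X$ is any subset of $\Sp$ with $|X|=9$ and $r(X)\le R$.

\medskip

\noindent{\bf Caps.} For $x\in\Sp$ let $C(x)$ be the closed cap of radius $R$ with center $x$. Let $D(x)$ be the closed cap of radius $\rho:=87.4^\circ$ with center $x$.

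\medskip

\noindent{\bf The Delaunay graph $G_9$.} Since $r(X)<90^\circ$, the origin is interior to the convex hull of $X$. Divide each nontriangular facet of the hull into triangles by diagonals. We obtain a triangulation of the sphere with a simple graph, having 9 vertices, 21 edges and 14 faces. We fix one such triangulation and call it $G_9$.

For a face $f$ let $y_f$ be its outer unit normal. The vertices of $f$ are points of $X$ nearest to $y_f$, so they are within distance $R$ of $y_f$. In particular, adjacent vertices of $G_9$ are within distance $2R$ of each other.

\medskip

\noindent{\bf Cells.} The Voronoi cell $V(x)$ of $x\in X$ is the set of points of $\Sp$ for which $x$ is a nearest point of $X$. It is a convex spherical polygon, it has $x$ in its interior, and $V(x)\subset C(x)$. Its vertices, in cyclic order, are the points $y_f$ with $f\ni x$; consecutive points may coincide.

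\medskip

\noindent{\bf Angles $\beta(e)$.} Let $e=xv$ be an edge of $G_9$ lying in the faces $f$ and $g$. The arc $y_fy_g$, which may be a single point, is the common side of $V(x)$ and $V(v)$. By symmetry it is seen under the same angle from $x$ and from $v$. Denote this angle by $2\beta(e)$. Then $0\le\beta(e)<90^\circ$, and
\begin{equation}\label{sum}
\sum_{e\ni x}\beta(e)=180^\circ\quad\mbox{ for all }x\in X.
\end{equation}

\noindent{\bf Graphs $\Gamma^{(i)}$.} Let $\Gamma^{(0)}$ be the triangulation with the faces (\ref{faces}), and let $\Gamma^{(1)}$ be the heptagonal bipyramid. To define $\Gamma^{(2)},\Gamma^{(3)},\Gamma^{(4)}$, join a vertex $x$ to all vertices of a cycle $v_1v_2\ldots v_6$, and add two vertices $u,w$ with the following edges.
\begin{center}
\begin{tabular}{c|c|c|c}
 & $u$ is joined to & $w$ is joined to & one more edge\\ \hline
$\Gamma^{(2)}$ & $v_1,v_2,v_3,v_4$ & $v_4,v_5,v_6,v_1$ & $v_1v_4$\\
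$\Gamma^{(3)}$ & $v_1,v_2,v_3$ & $v_3,v_4,v_5,v_6,v_1$ & $uw$\\
$\Gamma^{(4)}$ & $v_1,v_2,v_3,v_4$ & $v_4,v_5,v_6,v_1$ & $uw$
\end{tabular}
\end{center}
The degree sequences of $\Gamma^{(0)},\dots,\Gamma^{(4)}$ are $4^35^6$, $4^77^2$, $4^66^3$, $4^55^26^2$, $4^45^46^1$.

\subsection{Main lemmas}

\begin{lemma}
$G_9$ is isomorphic to $\Gamma^{(0)}$.
\end{lemma}

\begin{lemma}
If $G_9$ is isomorphic to $\Gamma^{(0)}$, then $X$ is isometric to $P_9$.
\end{lemma}

Since $r(P_9)=R$, these two lemmas give Theorem 1. Both proofs depend on the fact that $2R$ is only slightly larger than $90^\circ$. All decimal bounds below are obtained by evaluating the displayed elementary functions at the stated points.

\section{Properties of $G_9$}

\subsection{Combinatorial properties of $G_9$}

Let $\ell=\dist(x,v)$, where $0<\ell\le2R$. By the law of cosines, $C(v)$ meets the circle $\partial C(x)$ in an arc of central angle $2b(\ell)$, where
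$$
b(\ell):=\arccos\Bigl(\cot R\,\tan\frac\ell2\Bigr)<90^\circ .
$$
On $[0,1]$ the function $\arccos$ is decreasing and concave, while $\tan(\ell/2)$ is increasing and convex. Hence $b$ is decreasing and concave. We have
$$
b(73^\circ)<44.2^\circ,\qquad b(81^\circ)<35^\circ.
$$

\begin{prop}\label{five}
Five caps of radius $R$ cannot cover a cap of radius $\rho$.
\end{prop}

\begin{proof}
Suppose that five such caps cover $D=D(z)$. If $d=\dist(x,z)$ lies in $[\rho-R,\rho+R]$, then $C(x)$ meets $\partial D$ in an arc of central angle $2\alpha(d)$, where
$$
\cos\alpha(d)=\frac{c-\cos\rho\cos d}{\sin\rho\sin d}
=\frac{(c-\cos\rho)\cot\frac d2+(c+\cos\rho)\tan\frac d2}{2\sin\rho}.
$$
For other $d$ the cap misses $\partial D$. The last expression is positive and convex, so $\alpha$ is concave. It increases up to $d=\arccos(\cos\rho/c)>86^\circ$, and its maximum is $\arcsin(s/\sin\rho)<46^\circ$. Moreover,
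$$
\alpha(R)<22.1^\circ,\qquad\alpha(68^\circ)<42.9^\circ,\qquad\alpha(75^\circ)<45^\circ.
$$

\noindent{\bf 1. All centers are at distance at least $\rho-R>41.5^\circ$ from $z$.} Let the centers be $x_1,\dots,x_5$, at distances $d_1\le\dots\le d_5$. Then $d_1\le R$. The circle $\partial C(x_1)$ has a point at distance $R-d_1$ from $z$. This point is interior to $D$, so it belongs to another cap. Hence $d_2\le2R-d_1$, and $\alpha(d_1)+\alpha(d_2)\le2\alpha(R)$.

Consider the circle of radius $22^\circ$ about $z$. Since $\cos22^\circ\cos41.5^\circ<c$, none of our caps contains two opposite points of it. So at least three caps meet this circle, and $d_3\le R+22^\circ<68^\circ$. Thus the caps cover at most
$$
2\,(2\cdot22.1^\circ+42.9^\circ+2\cdot46^\circ)<360^\circ
$$
of $\partial D$, a contradiction.

\medskip

\noindent{\bf 2. One cap $C(x_0)$ lies in the interior of $D$.} Then the other four caps cover both $\partial D$ and $\partial C(x_0)$, and each of them meets $\partial D$. Number their centers $x_1,\dots,x_4$ in cyclic order around $z$. Put $d_i=\dist(x_i,z)$ and $d_i'=\min(d_i,180^\circ-d_i)$. We have $\alpha(d_i')\ge\alpha(d_i)$ and $\sum\alpha(d_i)\ge180^\circ$. By concavity,
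$$
d_1'+d_2'+d_3'+d_4'>300^\circ .
$$
As seen from $z$, the directions to consecutive centers differ by less than $92^\circ$. So the directions to $x_1$ and $x_3$ become opposite after we rotate $x_3$ about $z$ by less than $4^\circ$. The same holds for $x_2$ and $x_4$. Hence
$$
\dist(x_1,x_3)>d_1'+d_3'-4^\circ,\qquad\dist(x_2,x_4)>d_2'+d_4'-4^\circ .
$$
Both distances exceed $116^\circ>2R$, so $C(x_1)\cap C(x_3)=C(x_2)\cap C(x_4)=\emptyset$.

If three closed arcs, each shorter than a semicircle, cover a circle, then they meet pairwise. Therefore all four caps meet $\partial C(x_0)$. The distances $\ell_i=\dist(x_0,x_i)$ satisfy
$$
\ell_1+\ell_2+\ell_3+\ell_4\ge\dist(x_1,x_3)+\dist(x_2,x_4)>292^\circ.
$$
Then $\sum b(\ell_i)\le4b(73^\circ)<180^\circ$, and $\partial C(x_0)$ is not covered.
\end{proof}

\begin{prop}\label{hull}
Let the points $y_1,\dots,y_m$ lie in a cap of radius $R$, and let $\dist(y_i,y)\le2R$ for all $i$. Then their spherical convex hull does not meet $D(-y)$.
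\end{prop}

\begin{proof}
A point of the hull is a unit vector $z=\sum\lambda_iy_i$ with $\lambda_i\ge0$ and $\sum\lambda_i\le1/c$. Hence $\ip{z}{-y}\le|\cos2R|/c<0.0441<\cos\rho$.
\end{proof}

In particular, if a face $f$ contains $x$, then $V(x)$ does not meet $D(-y_f)$.

\begin{prop}\label{deg3}
$G_9$ has no vertices of degree $3$.
\end{prop}

\begin{proof}
Let $v$ have degree 3, and let $x_1,x_2$ be two of its neighbors. Let $f=x_1x_2x_3$ be the face at the edge $x_1x_2$ that does not contain $v$. Each face at $v$ contains $x_1$ or $x_2$. So all vertices of $V(v)$ are within $2R$ of $y_f$. By Proposition \ref{hull}, the four cells $V(x_1)$, $V(x_2)$, $V(x_3)$, $V(v)$ miss $D(-y_f)$. Then the remaining five caps cover $D(-y_f)$, contrary to Proposition \ref{five}.
\end{proof}

Up to isomorphism there are exactly five triangulations of the sphere with nine vertices and all degrees at least 4 (Bowen and Fisk \cite{BF}; see also \cite{BM}). The five triangulations $\Gamma^{(i)}$ have different degree sequences, so we obtain the following.

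\begin{cor}\label{list}
$G_9$ is isomorphic to one of $\Gamma^{(0)},\dots,\Gamma^{(4)}$.
\end{cor}

\subsection{Geometric properties of $G_9$}

We measure areas by angular excess, so that $\Sp$ has area $720^\circ$. Put
$$
\varphi(\beta):=\beta-\arctan(c\tan\beta),\qquad0\le\beta<90^\circ .
$$
The next proposition is the classical estimate of a cell by isosceles triangles (cf. \cite{FT,GFT}), summed over the edges.

\begin{prop}\label{area}
$\sum_e\varphi(\beta(e))\ge180^\circ$, where the sum is over all edges of $G_9$.
\end{prop}

\begin{proof}
Cut each cell $V(x)$ into triangles with apex $x$. An edge $e$ gives two triangles, each with apex angle $2\beta(e)$ and legs at most $R$. Each of them is contained in the isosceles triangle with the same apex angle and legs $R$. The base angles of the latter equal $90^\circ-\arctan(c\tan\beta(e))$, so its area is $2\varphi(\beta(e))$. Thus $720^\circ\le4\sum_e\varphi(\beta(e))$.
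\end{proof}

We shall use the following observation twice.

\medskip

\noindent$(*)$ {\it Let a ray from $x\in X$ leave $V(x)$ at a point $z_0\in V(v)$, and let $z$ be its point at distance $R$ from $x$. Then $z\in C(v)$.}

\medskip

\noindent Indeed, $\dist(z,v)\le\dist(z,z_0)+\dist(z_0,v)=\dist(z,z_0)+\dist(z_0,x)=R$.

Put $\kappa:=-\cos3R\approx0.7388867$ and
$$
B(\tau):=b\Bigl(90^\circ-\frac\tau2\Bigr),\qquad
\gamma(\tau):=\arccos\frac{\kappa-c\cos\tau}{s\sin\tau}.
$$
The derivative of the last fraction has the sign of $c-\kappa\cos\tau$. So $\gamma$ is increasing on $[7^\circ,\tau_*]$, where $\tau_*:=\arccos(c/\kappa)\approx19.6^\circ$. We need these values:
\begin{equation}\label{values}
\begin{array}{c|cccc}
\tau&7^\circ&8^\circ&9^\circ&11^\circ\\ \hline
B(\tau)<&24.2^\circ&25.3^\circ&26.4^\circ&28.3^\circ\\
\gamma(\tau)>&56.7^\circ&60.3^\circ&62.8^\circ&66.0^\circ
\end{array}
\end{equation}

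\begin{prop}\label{common}
Let $x,x^*\in X$ with $\dist(x,x^*)\ge180^\circ-\tau$, where $0\le\tau\le R$, and let $v$ be a common neighbor of $x$ and $x^*$. Then
$$
\beta(xv)+\beta(x^*v)\le2B(\tau).
$$
If $\tau\le7^\circ$, then also $\beta(x^*v)<35^\circ$.
\end{prop}

\begin{proof}
By $(*)$, an edge $e$ of length $\ell$ has $\beta(e)\le b(\ell)$. The lengths of $xv$ and $x^*v$ add up to at least $180^\circ-\tau$, and $b$ is decreasing and concave. This gives the first inequality. If $\tau\le7^\circ$, then $\dist(x^*,v)\ge173^\circ-2R>81^\circ$, which gives the second.
\end{proof}

\begin{prop}\label{anti}
Let $x$ be a vertex of degree at least $6$. Choose $x^*\in X$ with $-x\in V(x^*)$, and let $\tau=\dist(-x,x^*)$. Then $x^*$ is neither $x$ nor a neighbor of $x$, and $\tau\le\tau_*$. If $\tau\ge7^\circ$, then
$$
\sum_v\beta(x^*v)\ge\gamma(\tau),
$$
where $v$ runs over the neighbors of $x^*$ that are not adjacent to $x$.
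\end{prop}

\begin{proof}
We have $\dist(x,x^*)\ge180^\circ-R>2R$, which proves the first claim. If $v$ is adjacent to $x$, then all points of $C(v)$ are within $3R$ of $x$, that is,
\begin{equation}\label{3R}
\ip{z}{-x}\le\kappa\quad\mbox{ for all }z\in C(v).
\end{equation}
At most two vertices other than $x$ are not adjacent to $x$. So every face $f$ at $x^*$ contains a neighbor of $x$, and $\ip{y_f}{-x}\le\kappa$. Write $-x=\sum_{f\ni x^*}\lambda_fy_f$ with $\lambda_f\ge0$. Then $1\le\kappa\sum\lambda_f$, and
$$
\cos\tau=\ip{-x}{x^*}\ge c\sum\lambda_f\ge c/\kappa .
$$

Now let $\tau\ge7^\circ$. Take a ray from $x^*$ that makes an angle $\theta<\gamma(\tau)$ with the direction to $-x$. Its point $z$ at distance $R$ from $x^*$ satisfies
$$
\ip z{-x}=c\cos\tau+s\sin\tau\cos\theta>\kappa .
$$
By $(*)$ and (\ref{3R}), this ray leaves $V(x^*)$ through a side belonging to an edge $x^*v$ with $v$ not adjacent to $x$. These rays fill an angle of $2\gamma(\tau)$.
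\end{proof}

\section{Proof of Lemma 1}

By Corollary \ref{list}, we have to exclude $\Gamma^{(1)},\dots,\Gamma^{(4)}$. We replace the nonlinear condition of Proposition \ref{area} by linear inequalities between angles and show that they are inconsistent. Planar graphs were eliminated in this manner by Musin and Tarasov \cite{MT} for the Tammes problem. In our case the multipliers can be written out in full. In this section all angles are in degrees, and we omit the degree sign.

\medskip

\noindent{\bf 4.0. Linear bounds.} The derivative $\varphi'(\beta)=1-c/(1-s^2\sin^2\beta)$ is decreasing. So for the integers $j$ listed below, the function $\varphi(\beta)-j\beta/20$ takes its maximum at the point $\beta_j$ given by
$$
s^2\sin^2\beta_j=1-\frac{c}{1-j/20}.
$$
Rounding the maxima up, we obtain
\begin{equation}\label{tangent}
\varphi(\beta)\le\frac{j\beta}{20}+k_j\qquad(0\le\beta<90)
\end{equation}
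with the following constants.
\begin{center}\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccccccccc}
$j$&5&4&3&2&1&0&$-1$&$-2$&$-3$&$-4$&$-6$\\ \hline
$\beta_j\approx$&21.91&30.12&36.34&41.52&46.06&50.16&53.96&57.57&61.05&64.50&71.69\\
$k_j$&0.80&2.11&3.78&5.73&7.92&10.32&12.93&15.72&18.68&21.82&28.63
\end{tabular}
\end{center}

Assign integers $\omega(v)$ to the vertices and $\nu(e)$ to the edges, with $\nu(e)=0$ unless stated otherwise. To each edge $e=vv'$ apply (\ref{tangent}) with
$$
j=j(e):=\omega(v)+\omega(v')+\nu(e).
$$
Then Proposition \ref{area} and (\ref{sum}) give
\begin{equation}\label{main}
180\le K+\frac1{20}\sum_e\nu(e)\beta(e),\qquad K:=9\sum_v\omega(v)+\sum_ek_{j(e)} .
\end{equation}

We use four assignments. Let $E_1=\{xv_1,uv_1,xv_4,uv_4\}$ and $E_2=\{xv_2,uv_2,xv_3,uv_3\}$.
\begin{center}\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|c|rrrrrrrrr|l}
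 & & \multicolumn{9}{c|}{$\omega$} & \\
 &graph&$x$&$u$&$w$&$v_1$&$v_2$&$v_3$&$v_4$&$v_5$&$v_6$&$\nu$\\ \hline
I&$\Gamma^{(3)}$&5&1&5&0&1&0&$-1$&$-1$&$-1$&$-8$ on $xv_2$ and $uw$\\
II&$\Gamma^{(4)}$&$-1$&$-3$&3&1&$-3$&$-3$&1&0&0&$5$ on $E_1$, $9$ on $E_2$\\
III&$\Gamma^{(4)}$&4&3&4&1&$-2$&$-2$&1&$-1$&$-1$&$3$ on $E_2$, $-10$ on $uw$\\
IV&$\Gamma^{(4)}$&5&5&5&0&$-1$&$-1$&0&$-1$&$-1$&$-14$ on $uw$
\end{tabular}
\end{center}
The next table gives the number of edges with each value of $j(e)$, and the resulting constant $K$.
\begin{center}\footnotesize\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{c|ccccccccccc|r|c}
$j$&5&4&3&2&1&0&$-1$&$-2$&$-3$&$-4$&$-6$&$\sum\omega$&$K$\\ \hline
I&4&6&0&1&4&0&2&4&0&0&0&9&223.01\\
II&4&2&6&0&2&2&2&2&0&0&1&$-5$&107.51\\
III&6&4&4&0&0&2&2&1&1&1&0&7&194.08\\
IV&6&8&0&0&0&0&4&2&0&1&0&11&225.66
\end{tabular}
\end{center}

\medskip

\noindent{\bf 4.1. The case $G_9=\Gamma^{(1)}$.} Take $\omega=5$ at the two apices and $\omega=0$ elsewhere. Then $K=90+14k_5+7k_0=173.44<180$, which contradicts (\ref{main}).

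\medskip

In the remaining cases $x$ has degree 6. Let $x^*$ and $\tau$ be as in Proposition \ref{anti}. Then $x^*$ is $u$ or $w$.

\medskip

\noindent{\bf 4.2. The case $G_9=\Gamma^{(2)}$.} All four neighbors of $x^*$ are adjacent to $x$. If $\tau\ge7$, then Proposition \ref{anti} gives $0\ge\gamma(\tau)>56.7$. If $\tau<7$, then Proposition \ref{common} and (\ref{sum}) give $180<4\cdot35$. Both are impossible.

\medskip

\noindent{\bf 4.3. The case $G_9=\Gamma^{(3)}$.} We claim that
\begin{equation}\label{113}
\beta(xv_2)+\beta(uw)>113 .
\end{equation}
Suppose first that $\dist(x,w)\ge173$. The vertices $x$ and $w$ have five common neighbors. By (\ref{sum}) at $x$ and $w$ and by Proposition \ref{common}, the left side of (\ref{113}) is at least $360-10B(7)>118$.

Now let $\dist(x,w)<173$. The edge $uw$ is the only edge from $x^*$ to a vertex not adjacent to $x$. So if $\tau\ge7$, then $\beta(uw)>56.7$ by Proposition \ref{anti}. If $\tau<7$, then $x^*=u$, and $\beta(uw)>180-3\cdot35$ by Proposition \ref{common}. In both cases $\beta(uw)>56.7$. The graph has an automorphism that interchanges $x$ with $w$ and $v_2$ with $u$. Hence the same argument gives $\beta(xv_2)>56.7$, and (\ref{113}) follows.

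Assignment I now yields $180<223.01-0.4\cdot113=177.81$, a contradiction.

\medskip

\noindent{\bf 4.4. The case $G_9=\Gamma^{(4)}$.} By the symmetry of the graph we may assume that $x^*=u$. Put $S_i=\sum_{e\in E_i}\beta(e)$. Proposition \ref{common} gives $S_1,S_2\le4B(\tau)$. If $\tau\ge7$, then Proposition \ref{anti} gives $\beta(uw)\ge\gamma(\tau)$. For the assignments II, III, IV, inequality (\ref{main}) reads
\begin{align*}
180&\le107.51+0.25\,S_1+0.45\,S_2, \tag{II}\\
180&\le194.08+0.15\,S_2-0.5\,\beta(uw), \tag{III}\\
180&\le225.66-0.7\,\beta(uw). \tag{IV}
\end{align*}
Since $B$ and $\gamma$ are increasing, (\ref{values}) bounds the right sides as follows.
\begin{center}
\begin{tabular}{c|c|l}
range of $\tau$&inequality&upper bound for the right side\\ \hline
$[0,8]$&II&$107.51+2.8\cdot25.3=178.35$\\
$[8,9]$&III&$194.08+0.6\cdot26.4-0.5\cdot60.3=179.77$\\
$[9,11]$&III&$194.08+0.6\cdot28.3-0.5\cdot62.8=179.66$\\
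$[11,\tau_*]$&IV&$225.66-0.7\cdot66.0=179.46$
\end{tabular}
\end{center}
Each bound is less than 180. So this case is also impossible, and Lemma 1 is proved. \qed

\section{Proof of Lemma 2}

Denote the points of $X$ by $a_i,a_i',e_i$ so that the faces of $G_9$ are those in (\ref{faces}). No symmetry of $X$ is assumed. Let $y^+$, $y^-$ and $p_{ik}$ be the points $y_f$ of the faces $a_1a_2a_3$, $a_1'a_2'a_3'$ and $e_ka_ia_i'$, respectively. Everywhere $\{i,j,k\}=\{1,2,3\}$.

We first show that $y^+$ and $y^-$ are nearly antipodal. Then we project the configuration to the plane of symmetry of these two points, where only three parameters matter.

\medskip

\noindent{\bf 5.1. The poles.} Consider the closed polygon
$$
H=p_{12}\,p_{13}\,p_{23}\,p_{21}\,p_{31}\,p_{32}.
$$
Its side $p_{ij}p_{ik}$ is the common side of $V(a_i)$ and $V(a_i')$. Its side $p_{ik}p_{jk}$ is a diagonal of $V(e_k)$, and cuts this cell into two triangles, one of which may be degenerate. Let $Z^+$ be the union of the cells $V(a_i)$ and of those three triangles whose third vertices belong to the faces $e_ka_ia_j$. Let $Z^-$ be the union of the cells $V(a_i')$ and of the other three triangles. The closed sets $Z^\pm$ cover $\Sp$, and their boundaries are contained in $H$.

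Every vertex of $H$ is within $2R$ of $y^+$, and every side of $H$ lies in a cap of radius $R$. By Proposition \ref{hull}, the cap $D(-y^+)$ misses $H$ and the cells $V(a_i)$. So it either lies in $Z^+$ or is disjoint from $Z^+$. In the first case it would be covered by the three caps $C(e_k)$, contrary to Proposition \ref{five}. Hence $D(-y^+)\cap Z^+=\emptyset$. In the same way $D(-y^-)\cap Z^-=\emptyset$, so $D(-y^-)\subset Z^+$.

Therefore these two caps are disjoint, and $\dist(y^+,y^-)>2\rho$. We can choose coordinates so that
$$
y^\pm=(\sin\varepsilon,\,0,\,\pm\cos\varepsilon),\qquad0\le\varepsilon<2.6^\circ .
$$
Then $n\in D(-y^-)\subset Z^+$, while $-n\in D(-y^+)$ is not in $Z^+$. Thus {\it every meridian from $n$ to $-n$ meets $H$.}

\medskip

\noindent{\bf 5.2. Reduction to the equator.} Since $a_i\in C(y^+)$ and $a_i'\in C(y^-)$, these two points lie strictly on opposite sides of the equatorial plane. Let
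$$
m_i=\mu_ia_i+(1-\mu_i)a_i',\qquad0<\mu_i<1,
$$
be the point where the chord $a_ia_i'$ crosses this plane. For $k\ne i$ we have $\ip{p_{ik}}{a_i}\ge c$ and $\ip{p_{ik}}{a_i'}\ge c$, so $\ip{p_{ik}}{m_i}\ge c$. In particular $|m_i|\ge c$, and we can write
$$
m_i=\frac{c}{\cos h_i}\,q_i,
$$
where $q_i$ is a point of the equator and $0\le h_i<90^\circ$. Then
\begin{equation}\label{ph}
\dist(p_{ik},q_i)\le h_i .
\end{equation}
Put $\theta_k:=\dist(q_i,q_j)$. The path $q_i\,p_{ik}\,e_k\,p_{jk}\,q_j$ shows that
\begin{equation}\label{gap}
\theta_k\le2R+h_i+h_j .
\end{equation}

Let $\bar a_i$ be the mirror image of $a_i'$ in the equatorial plane. This reflection interchanges $y^+$ and $y^-$, so $\bar a_i\in C(y^+)$. Define $\zeta_i$ by
\begin{equation}\label{zeta}
\mu_ia_i+(1-\mu_i)\bar a_i=m_i+\zeta_in .
\end{equation}
This vector has length at most 1, and its inner product with $y^+$ is at least $c$. Increasing its third coordinate, we see that the unit vector
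$$
t_i:=m_i+\sqrt{1-|m_i|^2}\;n
$$
satisfies
\begin{equation}\label{ti}
\ip{t_i}{y^+}\ge c .
\end{equation}
Hence $|m_i|\le\sin(R+\varepsilon)<0.7488$, which gives $h_i<22^\circ$. By (\ref{gap}), $\theta_k<136^\circ$.

Suppose that $q_1,q_2,q_3$ lie in a closed semicircle. Then they lie within $68^\circ$ of some point $q$ of the equator. By (\ref{ph}), the vertices of $H$, and hence all of $H$, lie in the open hemisphere with center $q$. So the meridian through $-q$ misses $H$, contrary to 5.1. Thus the origin is interior to the triangle $q_1q_2q_3$, and
\begin{equation}\label{dep}
\theta_1+\theta_2+\theta_3=360^\circ,\qquad\sin\theta_i>0,\qquad\sum_i\sin\theta_i\;q_i=0 .
\end{equation}

Multiply (\ref{ti}) by $\sin\theta_i\cos h_i$ and sum over $i$. By (\ref{dep}) the horizontal components cancel, and we obtain
\begin{equation}\label{eps}
\cos\varepsilon\,\sum_i\sin\theta_i\sqrt{\cos^2h_i-c^2}\ \ge\ c\sum_i\sin\theta_i\cos h_i .
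\end{equation}
Consequently,
\begin{equation}\label{Fsum}
\sum_i\sin\theta_i\,F(h_i)\ge0,\quad\mbox{ where }\ F(h):=\sqrt{\cos^2h-c^2}-c\cos h .
\end{equation}

\medskip

\noindent{\bf 5.3. The function $F$.} Here angles are in radians unless a degree sign is shown. The function $\sqrt{t^2-c^2}-ct$ is increasing and concave for $t>c$. So $F$ is strictly decreasing and strictly concave on $[0,22^\circ]$. Since $F(0)<0.022$ and $F(22^\circ)>-0.034$, we have $|F(h_i)|<0.04$.

Put $h_0:=\pi/3-R\approx14.12^\circ$. By (\ref{R}), $\cos h_0=c/s$. Hence
$$
F(h_0)=0,\qquad F'(h_0)=-\frac{s^2}{c}\sin h_0<-0.18 .
$$
Let $\sigma:=\sum_i(h_i-h_0)$. Adding the three inequalities (\ref{gap}) and using (\ref{dep}), we get $\sigma\ge0$. Since $h_1+h_2+h_3=\pi-3R+\sigma$, we also get
\begin{align*}
\theta_i&\le2R+h_j+h_k=\pi-R-h_i+\sigma,\\
\theta_i=2\pi-\theta_j-\theta_k&\ge2\pi-4R-2h_i-h_j-h_k=\pi-R-h_i-\sigma .
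\end{align*}
Therefore $|\sin\theta_i-\sin(R+h_i)|\le\sigma$.

On $[0,22^\circ]$ the function $\sin(R+h)-\sqrt3/2$ has the sign of $h-h_0$, and $F(h)$ has the opposite sign. So $\sin(R+h)F(h)\le\frac{\sqrt3}2F(h)$. Now (\ref{Fsum}) and the concavity of $F$ yield
\begin{align*}
0\le\sum_i\sin\theta_i\,F(h_i)&\le\frac{\sqrt3}2\sum_iF(h_i)+0.12\,\sigma\\
&\le\Bigl(\frac{\sqrt3}2F'(h_0)+0.12\Bigr)\sigma\le-0.03\,\sigma .
\end{align*}
Thus $\sigma=0$, and equality holds throughout. As $F$ is strictly concave, $h_1=h_2=h_3=h_0$.

\medskip

\noindent{\bf 5.4. Uniqueness.} We now have $\theta_i=\pi-R-h_0=2\pi/3$, so the triangle $q_1q_2q_3$ is regular. Since $F(h_i)=0$ for all $i$, inequality (\ref{eps}) forces $\varepsilon=0$. So $y^+=n$. Moreover, $m_i=sq_i$.

The vector (\ref{zeta}) equals $sq_i+\zeta_in$ with $\zeta_i\ge c$, and its length is at most 1. So it is the unit vector $sq_i+cn$. It is also a convex combination, with positive coefficients, of the unit vectors $a_i$ and $\bar a_i$. Hence $a_i=\bar a_i=sq_i+cn$, and $a_i'=sq_i-cn$.

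Finally, by (\ref{ph}) the point $e_k$ is within $R+h_0=60^\circ$ of both $q_i$ and $q_j$. These two points are $120^\circ$ apart, so $e_k$ is their midpoint $-q_k$. Thus $X$ is the set (\ref{P9}). This proves Lemma 2, and with it Theorem 1. \qed

\end{document}
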